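\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sn}{|\mathbb S^n|}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{\textbf{Sharp Rigidity and Existence for Higher-Order Liouville Equations on Manifolds with Non-negative Ricci Curvature}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation
\[
(-\Delta)^m u=(n-1)!\,e^{nu},\qquad n=2m\geqslant4,
\]
on complete non-compact $n$-manifolds with $\mathrm{Ric}\geqslant0$. Its first case is $\Delta^2u=6e^{4u}$. With no assumption of integrability or volume growth, we prove that every solution satisfies $\liminf u/\log r\leqslant-2$, and that equality holds only if the manifold is $\R^n$ and
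\[
u(x)=\log\frac{2\lambda}{1+\lambda^2|x-x_0|^2}.
\]
This follows from the sharp inequality $\int e^{nu}\geqslant\theta\Sn$ for solutions with $u\geqslant-o(r^2)$, where $\theta$ is the asymptotic volume ratio. Conversely, if $\theta>0$ and the curvature decays quadratically, every volume strictly between $\theta\Sn$ and $\Sn$ occurs. On the Eguchi--Hanson space the finite volumes that occur are exactly those above $\frac12|\mathbb S^4|$. We also prove the volume inequality and rigidity for the conformal equation of order $n+1$ in every odd dimension $n\geqslant3$, including the biharmonic equation with exponent $-7$ in dimension three.
\end{abstract}

\tableofcontents

\section{Introduction}

In the whole paper $(M^n,g)$, $n\geqslant3$, is a smooth manifold without boundary which is complete, connected and non-compact, and satisfies $\mathrm{Ric}\geqslant0$. Fix $o\in M$, and write $r=d(o,\cdot)$, $\jp x=1+r(x)$ and $B_R=B(o,R)$. The asymptotic volume ratio is
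\[
\theta=\lim_{R\to\infty}\frac{|B_R|}{\omega_nR^n}\in[0,1],
\]
where $\omega_n$ is the volume of the Euclidean unit ball. In even dimensions we study
\begin{equation}\label{even}
(-\Delta)^mu=(n-1)!\,e^{nu},\qquad n=2m,\qquad u\in C^\infty(M),
\end{equation}
and in odd dimensions
\begin{equation}\label{odd}
(-\Delta)^mv=-\frac{\Gamma(n+\frac12)}{2\sqrt\pi}\,v^{-(2n+1)},\qquad n=2m-1,\qquad v=e^{-u/2}\in C^\infty(M).
\end{equation}
For $m=2$ these are $\Delta^2u=6e^{4u}$ in dimension four and $\Delta^2v=-\frac{15}{16}v^{-7}$ in dimension three. In both cases we put $V=\int_Me^{nu}\in(0,\infty]$. We call $u$ \emph{spherical} if $(M,g)$ is isometric to $\R^n$ and
\[
u(x)=\log\frac{2\lambda}{1+\lambda^2|x-x_0|^2},\qquad \lambda>0,\quad x_0\in\R^n.
\]
A spherical solution has $V=\Sn$.

The equations come from conformal geometry. If $g$ is Ricci-flat, they say that $e^{2u}g$ has the same $Q$-curvature of order $2m$ as the unit sphere \cite{Gov06}, and $V$ is the volume of this metric. They are also the low-dimensional forms of the critical equation $(-\Delta)^mU=U^{\frac{n+2m}{n-2m}}$. For $m=2$ and $n\geqslant5$, Li-Wu-Zhou \cite{LWZ26} recently showed that a positive finite energy solution of the latter equation exists only on $\R^n$. We shall see that in dimension four finite volume solutions exist on many non-flat manifolds, and we determine the exact threshold at which rigidity sets in.

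The first theorem makes no assumption on the solution.

\begin{theorem}\label{T1}
Let $n=2m\geqslant4$. Every solution of \eqref{even} satisfies
\[
\liminf_{x\to\infty}\frac{u(x)}{\log r(x)}\leqslant-2,
\]
and equality holds if and only if $u$ is spherical.
\end{theorem}

It is a consequence of a volume comparison. We write $u\geqslant-o(r^2)$ for $u^-=o(r^2)$.

\begin{theorem}\label{T2}
Let $n=2m\geqslant4$, and let $u$ solve \eqref{even} with $u\geqslant-o(r^2)$. Then
\[
V\geqslant\theta\Sn,
\]
and equality holds if and only if $u$ is spherical. If $\theta>0$ and $V<\infty$, then
\[
\lim_{x\to\infty}\frac{u(x)}{\log r(x)}=-\frac{2V}{\theta\Sn}.
\]
If $\theta=0$ or $V=\infty$, then $\liminf_{x\to\infty}u/\log r=-\infty$.
\end{theorem}

One cannot replace $o(r^2)$ by $O(r^2)$, because of the solutions on $\R^4$ found by Chang-Chen \cite{CC01}. The constants $-2$ and $\theta\Sn$ are optimal on each member of a large class of non-flat manifolds. To state this, let
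\[
\theta_\infty=\lim_{\delta\to0}\ \inf_{x\in M}\frac{|B(x,\delta\jp x)|}{\omega_n(\delta\jp x)^n}\in[\theta,1].
\]

\begin{theorem}\label{T3}
Let $n=2m\geqslant4$ and $\theta>0$. For every $\beta\in(\theta,\theta_\infty)$, equation \eqref{even} has a solution with $V=\beta\Sn$ and $u/\log r\to-2\beta/\theta$. Moreover, $\theta_\infty=1$ if $|\mathrm{Rm}|=O(r^{-2})$, and $\theta_\infty>\theta$ if no tangent cone at infinity contains a line.
\end{theorem}

\begin{corollary}\label{C}
Let $(M,g)$ be a non-flat Ricci-flat ALE space of dimension $n=2m$ with group $\Gamma$ at infinity. Let $\mathcal V$ be the set of finite volumes of metrics $e^{2u}g$ with $Q\equiv(n-1)!$ and $u\geqslant-o(r^2)$. Then
\[
\Big(\frac{\Sn}{|\Gamma|},\,\Sn\Big)\subset\mathcal V\subset\Big(\frac{\Sn}{|\Gamma|},\,\infty\Big),
\]
and no such metric has $u=-2\log r+O(1)$. For the Eguchi--Hanson metric $(m=2)$ and Calabi's metrics on $\mathcal O(-m)\to\mathbb{CP}^{m-1}$, one has $\mathcal V=(\Sn/m,\infty)$.
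\end{corollary}

The behaviour $u=-2\log r+O(1)$ is that of the orbifold compactification of $M$. Its conformal class therefore contains no metric with $Q\equiv(n-1)!$. Viaclovsky \cite{Via10} found the corresponding obstruction for scalar curvature.

The last theorem includes the odd dimensions.

\begin{theorem}\label{T4}
Let $n\geqslant3$.
\begin{enumerate}
\item[(i)] If $v$ solves \eqref{odd} and $v=O(r)$, then $\theta>0$ and $V\geqslant\theta\Sn$. Equality holds if and only if $u$ is spherical.
\item[(ii)] A solution of \eqref{even} or \eqref{odd} for which $e^{\frac{n-2}2u}$ is superharmonic is spherical.
\end{enumerate}
\end{theorem}

On a Ricci-flat manifold, the hypothesis in (ii) says that $e^{2u}g$ has non-negative scalar curvature. It is the counterpart of the pointwise estimate \cite[Proposition 2.2]{LWZ26} for $n\geqslant5$.

Second-order versions of these questions are well developed. For the critical $p$-Laplace equation with $1<p<n$, He-Sun-Wang \cite{HSW26} proved rigidity with no condition at infinity. For the Liouville equation on surfaces, Cai-Lai \cite{CL23}, improving on Catino-Monticelli \cite{CM22}, proved rigidity for finite volume solutions with $u\geqslant-(2+o(1))\log r$ and showed that the constant $2$ is optimal. Ou \cite{Ou26} and Ciraolo-Farina-Gatti \cite{CFG26} obtained results without finite volume. Catino-Monticelli-Roncoroni \cite{CMR26} and Cai \cite{Cai26} treated the $n$-Laplacian. These works are the closest to ours. From \cite{CL23} we take the plan of bounding $V$ from above by the decay of $u$, and from below by the isoperimetric inequality.

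In higher order the Euclidean theory rests on moving planes and spheres. Finite volume solutions of \eqref{even} on $\R^n$ with $u=o(|x|^2)$ are spherical, by Lin \cite{Lin98} for $n=4$ and by Wei-Xu \cite{WX99} and Martinazzi \cite{Mar09} in general. Lin also proved that $V\leqslant|\mathbb S^4|$ for all finite volume solutions on $\R^4$. Corollary \ref{C} shows that this bound fails on Ricci-flat manifolds. For \eqref{odd} and its integral form on $\R^n$, see Li \cite{Li04} and Choi-Xu \cite{CX09}. Volume bounds of Bol type on $\R^n$, under additional hypotheses such as radial symmetry, are due to Li-Wei \cite{LW23} and Ghosh-Hyder \cite{GH25}. On non-compact manifolds with $\mathrm{Ric}\geqslant0$, Ma-Wu-Wu \cite{MWW25} and Li-Wu-Zhou \cite{LWZ26} used invariant tensors for $m=2$ and $n\geqslant5$. We know of no earlier result for \eqref{even} or \eqref{odd} in this setting.

On a surface, the lower bound for $V$ comes from Ding's lemma \cite{CL91}, which uses the identity $\int_{\{u>t\}}e^{2u}=\int_{\{u=t\}}|\nabla u|$. No such identity holds in higher order. We instead rewrite the equation as a second-order equation whose right-hand side is a Riesz potential. We then symmetrize, and compare the result with the spherical solutions by a continuity argument in $\lambda$. The rewritten equation \eqref{red} makes sense for every real order in $[n,n+2)$. In particular, Theorems \ref{T1}--\ref{T3} also hold in odd dimensions for $C^1$ solutions of $(-\Delta)^{n/2}u=(n-1)!\,e^{nu}$, read in that form. We do not treat $n>2m$, and we prove no existence theorem for \eqref{odd}.

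Integrals over $M$ are taken with respect to the Riemannian volume unless another measure is shown. The letters $c,C$ stand for positive constants that may change from line to line. By \cite{ChC96}, there are cut-off functions $\eta\in C_c^\infty(B_{2R})$ with $0\leqslant\eta\leqslant1$, $\eta=1$ on $B_R$ and $|\Delta\eta|\leqslant CR^{-2}$.

Section 2 reduces the order of the equation. Section 3 contains the symmetrization and the continuity argument. In Section 4 we estimate the logarithmic kernel of $M$ and prove the results stated above.

\section{Reduction to a Second-Order Equation}

\subsection{Preliminaries}

Let $P_t$ be the heat semigroup, $p_t$ its kernel, and $q_t=(4\pi t)^{n/2}p_t$. Write $d=d(x,y)$. We use that $P_t1=1$, and the estimates of Li-Yau \cite{LY86} (see \cite{SC92} for the time derivatives):
\begin{gather}
p_t(x,y)\geqslant\frac{c\,e^{-d^2/(3t)}}{|B(x,\sqrt t)|},\qquad
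\sqrt t\,|\nabla_xp_t|+t^j|\partial_t^jp_t|\leqslant\frac{C_j\,e^{-d^2/(5t)}}{|B(x,\sqrt t)|}\quad(j\geqslant0),\label{gauss}\\
q_t(x,y)\geqslant q_\tau(z,y)\exp\Big(-\frac{d(x,z)^2}{4(t-\tau)}\Big)\qquad(0<\tau<t).\label{harnack}
\end{gather}
For fixed $x,y$ we also have
\begin{equation}\label{li}
q_t(x,y)\nearrow\theta^{-1}\in[1,\infty]\qquad\text{as }t\to\infty.
\end{equation}
The monotonicity follows from \eqref{harnack}. The value of the limit is Li's theorem \cite{Li86} if $\theta>0$, and follows from \eqref{gauss} if $\theta=0$.

For $0<b<\frac n2$ and $k\geqslant0$ define
\[
I_bk=\frac1{\Gamma(b)}\int_0^\infty t^{b-1}P_tk\,dt.
\]
A superscript $e$ marks the corresponding operator on $\R^n$. Thus $I_b^ek=\gamma_b|x|^{2b-n}*k$, with $\gamma_b=\frac{\Gamma(n/2-b)}{4^b\pi^{n/2}\Gamma(b)}$.

To treat both equations together, fix $\sigma\in[0,1)$ and set
\[
a=\frac n2+\sigma-1,\qquad w=\frac{1-e^{-\sigma u}}\sigma,\qquad f=\frac{\Gamma(n+\sigma)}{\Gamma(1-\sigma)}\,e^{(n+\sigma)u},
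\]
where $w=u$ if $\sigma=0$. Then $f$ is a strictly increasing function of $w$, and $(w^+)^2\leqslant Cf$ because $w\leqslant u$. Equations \eqref{even} and \eqref{odd} both read
\begin{equation}\label{poly}
(-\Delta)^mw=f,
\end{equation}
with $\sigma=0$ and $\sigma=\frac12$ respectively, and then $a=m-1$. The \emph{reduced equation} is
\begin{equation}\label{red}
-\Delta w=I_af.
\end{equation}
A solution of \eqref{red} is a function $u\in C^1(M)$ for which $I_af\in L^1_{\rm loc}$ and the equation holds in distributions. We put
\[
A=\theta^{-1}\int_Mf\in(0,\infty].
\]

Let $W_\lambda$, $f_\lambda$ and $A_\lambda$ be the quantities $w$, $f$ and $A$ for the spherical solution centred at $0\in\R^n$. Then
\begin{equation}\label{bubble}
f_\lambda(x)=\lambda^{n+\sigma}f_1(\lambda x),\qquad A_\lambda=\lambda^\sigma A_1,\qquad\gamma_aA_1=2^{2-\sigma}a,\qquad-\Delta W_\lambda=I_a^ef_\lambda.
\end{equation}
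The third identity is a Beta integral. For the last one, stereographic projection shows that $\int|x-y|^{2\sigma}f_1(y)\,dy$ is a multiple of $(1+|x|^2)^\sigma$. If $\sigma=0$, it shows that $\int\log|x-y|\,f_1(y)\,dy$ is an affine function of $\log(1+|x|^2)$. Applying $\Delta$, we see that $-\Delta W_1$ and $I_a^ef_1$ are proportional. Both equal $2^{1-\sigma}n$ at the origin, and scaling gives the identity for all $\lambda$.

\subsection{Key Lemma}

The usual cut-off functions come with no bound on $\Delta^m\eta$. We obtain such a bound by allowing the test function to be slightly negative.

Fix an even function $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$, and let
\[
\Phi_{t,T}(\xi)=\int_\R\chi(\tau/T)\,\frac{e^{-\tau^2/(4t)}}{\sqrt{4\pi t}}\cos(\tau\xi)\,d\tau.
\]
By finite propagation speed \cite{CGT82}, the operator $\Phi_{t,T}(\sqrt{-\Delta})$ enlarges supports by at most $T$. The difference $\Phi_{t,T}-e^{-t\xi^2}$ is the Fourier transform of a Gaussian tail. Hence for all $j$ and $N$,
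\begin{equation}\label{tail}
\sup_\xi\,(1+\xi^2)^j\,|\Phi_{t,T}(\xi)-e^{-t\xi^2}|=
\begin{cases}o(1)&\text{as }t\to0,\ T=1,\\ O(T^{-N})&\text{as }T\to\infty,\ t\text{ fixed}.\end{cases}
\end{equation}
Next, $(1-\Delta)^{-n}=\frac1{\Gamma(n)}\int_0^\infty t^{n-1}e^{-t}P_t\,dt$ and $\|p_t(y,\cdot)\|_2^2=p_{2t}(y,y)\leqslant C(1+t^{-n/2})|B(y,1)|^{-1}$. For a Schwartz function $\Phi$ and $\psi\in L^2(M)$, the spectral theorem then gives
\begin{equation}\label{sup}
|\Phi(\sqrt{-\Delta})\psi(y)|\leqslant C|B(y,1)|^{-1/2}\,\|\psi\|_2\,\sup_\xi\,(1+\xi^2)^n|\Phi(\xi)|.
\end{equation}

\begin{lemma}\label{test}
For each $\varepsilon>0$ there is $C=C(n,m,\varepsilon)$ with the following property. For every ball $B(x,\tau)$ there is $\varphi\in C_c^\infty(B(x,4\tau))$ such that
\[
\varphi\geqslant\mathbf 1_{B(x,\tau)}-\varepsilon,\qquad|\Delta^m\varphi|\leqslant C\tau^{-2m}.
\]
\end{lemma}

\begin{proof}
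Rescale the metric so that $\tau=1$. Let $\psi=2\cdot\mathbf 1_{B(x,2)}$ and $\varphi=\Phi_{t,1}(\sqrt{-\Delta})\psi$. Then $\varphi$ is smooth and supported in $\overline{B(x,3)}$. We have $P_t\psi\geqslant0$ on $M$, and by \eqref{gauss} also $P_t\psi\geqslant1$ on $B(x,1)$ for $t\leqslant t(n)$. On $B(x,4)$, volume doubling gives $|B(y,1)|^{-1/2}\|\psi\|_2\leqslant C(n)$. By \eqref{tail} and \eqref{sup} we can fix $t=t(n,\varepsilon)$ such that $|\varphi-P_t\psi|\leqslant\varepsilon$ on $B(x,4)$. The bound on $\Delta^m\varphi$ is \eqref{sup} for $\xi^{2m}\Phi_{t,1}$.
\end{proof}

\subsection{The Reduction}

\begin{proposition}\label{reduce}
If $u$ solves \eqref{even} or \eqref{odd} and $w\geqslant-o(r^2)$, then $u$ solves \eqref{red}.
\end{proposition}

\begin{proof}
\emph{Step 1: bounds on averages.} Test \eqref{poly} with the function of Lemma \ref{test}. Since $w^+\leqslant C\sqrt f$, Young's inequality gives
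\[
\int_{B(x,\tau)}f\leqslant2\varepsilon\int_{B(x,4\tau)}f+C_\varepsilon\int_{B(x,4\tau)}\big(\tau^{-2m}w^-+\tau^{-4m}\big).
\]
Let $R\leqslant R_1<R_2\leqslant2R$ and $\tau=(R_2-R_1)/4$. Sum over a maximal $\tau$-separated subset of $B_{R_1}$. The overlap of the balls of radius $4\tau$ is bounded in terms of $n$, so for a suitable $\varepsilon=\varepsilon(n)$,
\[
\int_{B_{R_1}}f\leqslant\frac12\int_{B_{R_2}}f+\frac C{(R_2-R_1)^{2m}}\int_{B_{2R}}w^-+\frac{C|B_{2R}|}{(R_2-R_1)^{4m}}.
\]
The standard iteration lemma \cite[Lemma 6.1]{Giu03} removes the first term on the right. Using $w^+\leqslant C\sqrt f$ once more, we obtain
\begin{equation}\label{avg}
\frac1{|B_R|}\int_{B_R}f=o(R^{2-2m}),\qquad\frac1{|B_R|}\int_{B_R}|w|=o(R^2).
\end{equation}

\emph{Step 2: testing with the heat flow.} Fix $0\leqslant\psi\in C_c^\infty(M)$ and $t>0$. Write $P_t\psi=\sum_{j\geqslant0}\varphi_j$, where
\[
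\varphi_0=\Phi_{t,1}(\sqrt{-\Delta})\psi,\qquad\varphi_j=(\Phi_{t,2^j}-\Phi_{t,2^{j-1}})(\sqrt{-\Delta})\psi.
\]
The function $\varphi_j$ is supported in $B_{2^j+C}$. Since $|B(y,1)|\geqslant c\jp y^{-n}$, estimates \eqref{tail} and \eqref{sup} give $|\varphi_j|+|\Delta^m\varphi_j|\leqslant C_N2^{-jN}$ for every $N$. By \eqref{avg} we may sum the identities $\int f\varphi_j=\int w(-\Delta)^m\varphi_j$. The function $X(t)=\int wP_t\psi$ therefore satisfies
\[
(-1)^mX^{(m)}(t)=\int fP_t\psi=\int\psi P_tf\geqslant0.
\]
Differentiation under the integral is justified by \eqref{gauss} and \eqref{avg}. The same estimates show that $X^{(j)}(t)=o(t^{1-j})$ as $t\to\infty$, and that $X'(t)=\int wP_t\Delta\psi\to\int w\Delta\psi$ as $t\to0$. Integrating $m-1$ times from infinity,
\[
-X'(t)=\frac1{(m-2)!}\int_t^\infty(\tau-t)^{m-2}\int_M\psi P_\tau f\,d\tau.
\]
As $t\to0$, monotone convergence gives $-\int w\Delta\psi=\int\psi I_{m-1}f$.
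\end{proof}

\subsection{Growth Forced by the Mass}

Let $E(s)=(s^{2\sigma}-1)/\sigma$, with $E(s)=2\log s$ if $\sigma=0$. The next lemma allows $\theta=0$ and infinite integrals.

\begin{lemma}\label{growth}
{\rm(i)} If $0\leqslant k\in L^1_{\rm loc}$, $k\not\equiv0$ and $0<b<\frac n2$, then
\[
\liminf_{x\to\infty}r^{n-2b}I_bk\geqslant\gamma_b\,\theta^{-1}\int_Mk.
\]
{\rm(ii)} Every solution of \eqref{red} satisfies
\[
\limsup_{x\to\infty}\frac{-w}{E(r)}\geqslant2^{-\sigma}\frac A{A_1}.
\]
\end{lemma}

\begin{proof}
(i) By \eqref{harnack}, for each $\tau>0$,
\[
I_bk(x)\geqslant\Big(\int_Mq_\tau(o,y)k(y)\,dy\Big)\frac1{\Gamma(b)}\int_\tau^\infty t^{b-1}(4\pi t)^{-n/2}e^{-r^2/(4(t-\tau))}\,dt.
\]
Substitute $t=r^2t'$ and apply Fatou's lemma as $r\to\infty$. This bounds the lower limit from below by $\gamma_b\int q_\tau(o,\cdot)k$. Now let $\tau\to\infty$ and use \eqref{li}.

(ii) Let $0<\kappa<2^{-\sigma}A/A_1$. By (i) and \eqref{bubble}, there is $R_0$ such that $-\Delta w\geqslant4a\kappa\,r^{2\sigma-2}\mathbf 1_{\{r>R_0\}}$. Define $Z=0$ on $[0,R_0]$ and
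\[
Z'(s)=-2\kappa\,(s^{2a}-R_0^{2a})\,s^{1-n}\qquad(s>R_0).
\]
Then $Z'\leqslant0$, $Z/E\to-\kappa$, and $Z''+\frac{n-1}sZ'=-4a\kappa s^{2\sigma-2}$ for $s>R_0$. By Laplacian comparison, $w-Z(r)$ is superharmonic on $M$. Hence $\min_{\partial B_R}w\leqslant w(o)+Z(R)$ for all $R$, and the claim follows.
\end{proof}

\section{Symmetrization Method}

In this section $\theta>0$. We use the measure $\mu=\theta^{-1}\mathrm{vol}$ and the hypersurface measure $d\mathfrak h=\theta^{-1}d\mathcal H^{n-1}$. Let $\B_s\subset\R^n$ be the ball of radius $s$ about the origin. Brendle's isoperimetric inequality \cite{Bre23} states that a set of $\mu$-measure $|\B_s|$ has $\mathfrak h$-perimeter at least $|\partial\B_s|$. It is proved there for smooth compact domains, and extends to sets of finite measure by approximation.

\subsection{Rearrangement Inequalities}

The two lemmas below are versions of the comparison theorems of Talenti \cite{Tal76} and Bandle. For domains in manifolds with $\mathrm{Ric}\geqslant0$, see Chen-Li \cite{ChL21} and Cheng-Ma-Wang \cite{CMW21}. We give proofs because our level sets may be unbounded.

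Let $z\in C^1(M)$ and $z_0\in[-\infty,\infty)$. Assume that $z>z_0$ everywhere, and that $(z-t)^+\in L^1$ for all $t>z_0$. Define $s(t)$ by $\mu\{z>t\}=|\B_{s(t)}|$, and let
\[
z^*(s)=\inf\{t>z_0:s(t)\leqslant s\}.
\]
The function $z^*$ is continuous and non-increasing on $(0,\infty)$, and tends to $z_0$ at infinity. As a radial function on $\R^n$, it is equimeasurable with $z$.

\begin{lemma}\label{talenti}
Let $z$ be as above, and suppose that $h=-\Delta z\in L^1_{\rm loc}$ is integrable on $\{z>t\}$ for $t>z_0$. Let $K\geqslant0$ be continuous on $(0,\infty)$, with $\int_{\{z>t\}}h\,d\mu\leqslant K(s(t))$ for $z_0<t<\sup z$. Then
\begin{equation}\label{tal}
z^*(s_1)-z^*(s_2)\leqslant\int_{s_1}^{s_2}\frac{K(s)}{|\partial\B_s|}\,ds\qquad(0<s_1<s_2).
\end{equation}
If $z$ is bounded above, $K>0$, and equality holds for all $s_1<s_2$, then $M$ is isometric to $\R^n$ and $z=z^*(|x-x_0|)$ for some $x_0$.
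\end{lemma}

\begin{proof}
For $z_0<t<t'$, let $\Theta$ be the primitive of $\min\{(\cdot-t)^+,t'-t\}$ that vanishes at $t$. Testing with $\eta\,\Theta'(z)$ gives
\[
\int_{\{t<z<t'\}}\eta|\nabla z|^2=\int_M\eta\,\Theta'(z)h+\int_M\Theta(z)\Delta\eta.
\]
Since $\Theta(z)\in L^1$, the last term tends to zero as $R\to\infty$. Divide by $t'-t$ and let $t'\downarrow t$. The coarea formula yields $\int_{\{z=t\}}|\nabla z|\,d\mathfrak h=\int_{\{z>t\}}h\,d\mu$ for almost every $t$. For almost every $t\in(z_0,\sup z)$, with $s=s(t)$, it follows that
\begin{equation}\label{chain}
|\partial\B_s|^2\leqslant\mathfrak h\{z=t\}^2\leqslant\int_{\{z=t\}}|\nabla z|\,d\mathfrak h\int_{\{z=t\}}\frac{d\mathfrak h}{|\nabla z|}\leqslant K(s)\,|\partial\B_s|\,(-s'(t)).
\end{equation}
Divide by $|\partial\B_s|^2$ and integrate over $z^*(s_2)<t<z^*(s_1)$. As $s(t)$ is monotone, we get \eqref{tal}.

In the equality case $(z^*)'=-K/|\partial\B_s|<0$, and $s(t)$ is the inverse function of $z^*$. The two ends of \eqref{chain} then coincide. Hence $|\nabla z|=|(z^*)'(s(t))|$ almost everywhere on almost every level set $\{z=t\}$. Put $\zeta=(z^*)^{-1}\circ z\geqslant0$. This function is continuous, and $C^1$ on $\{\zeta>0\}$. By the coarea formula $|\nabla\zeta|\leqslant1$ on that set, so $\zeta$ is $1$-Lipschitz. Moreover $\mu\{\zeta<s\}=|\B_s|$.

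Every unit ball has $\mu$-measure at least $\omega_n$, and the unit neighbourhood of $\{\zeta<s\}$ lies in $\{\zeta<s+1\}$. So the sublevel sets of $\zeta$ are bounded, and $\zeta(x_0)=0$ for some $x_0$. Then $B(x_0,s)\subset\{\zeta<s\}$, which gives $|B(x_0,s)|\leqslant\theta\omega_ns^n$. Letting $s\to0$ we find $\theta=1$, and $M=\R^n$ by the Bishop--Gromov theorem. The sets $B(x_0,s)$ and $\{\zeta<s\}$ now have equal volumes for every $s$, so $\zeta=|x-x_0|$.
\end{proof}

Let $k\geqslant0$ be a function on $M$, and let $\bar k\geqslant0$ be radial and non-increasing on $\R^n$. We write $k\prec\bar k$ if
\[
\int_\Omega k\,d\mu\leqslant\int_{\B_s}\bar k\qquad\text{whenever }\mu(\Omega)\leqslant|\B_s|.
\]

\begin{lemma}\label{conc}
If $k\prec\bar k$ and $\bar k\in L^1(\R^n)$, then $I_bk\prec I_b^e\bar k$ for $0<b<\frac n2$.
\end{lemma}

\begin{proof}
It suffices to prove $P_tk\prec P_t^e\bar k$. By monotone convergence we may take $k$ bounded and not zero. Let $z=(1-\varepsilon\Delta)^{-1}k$ and $\bar z=(1-\varepsilon\Delta^e)^{-1}\bar k$. Then $z$ is positive, bounded, integrable and $C^1$, and $\bar z$ is radial and non-increasing. Let $Z(s)$, $\bar Z(s)$ and $G(s)$ be the integrals of $z^*$, $\bar z$ and $\bar k$ over $\B_s$. We have
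\[
-\varepsilon|\partial\B_s|\,\bar z'=G-\bar Z\geqslant0,
\]
and Lemma \ref{talenti} applies to $z$ with $K=\varepsilon^{-1}(G-Z)^+$.

The function $Y=Z-\bar Z$ satisfies $Y(0)=0$ and $Y(\infty)\leqslant0$. Suppose it is positive on some maximal interval. On this interval $(G-Z)^+\leqslant G-\bar Z$, so $Y'/|\partial\B_s|=z^*-\bar z$ is non-decreasing. As $Y$ vanishes at the left endpoint, $Y'$ is positive at some point, and stays positive up to the right endpoint. Then $Y$ has a positive limit there, which is impossible. Thus $z\prec\bar z$.

Iteration gives $(1-\frac tj\Delta)^{-j}k\prec(1-\frac tj\Delta^e)^{-j}\bar k$. As $j\to\infty$, the two sides converge in $L^1$ to $P_tk$ and $P_t^e\bar k$.
\end{proof}

\subsection{A Continuity Argument}

Let $u$ solve \eqref{red} with $A<\infty$. Then $(w-t)^+\leqslant C_tf\in L^1$ for every real $t$, so $w^*$ is defined, with $z_0=-\infty$. Let $f^*$ be obtained from $w^*$ as $f$ is obtained from $w$. For an integrable radial non-increasing $\bar k\geqslant0$, set
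\begin{equation}\label{Tdef}
T\bar k(s)=\frac1{|\partial\B_s|}\int_{\B_s}I_a^e\bar k=s^{2\sigma-1}\int_{\R^n}J(y/s)\,\bar k(y)\,dy,\qquad J=\frac{I_a^e\mathbf 1_{\B_1}}{|\partial\B_1|}.
\end{equation}
The function $J$ is continuous and radially decreasing, and tends to zero at infinity. Lemmas \ref{talenti} and \ref{conc} give
\begin{equation}\label{key}
f\prec\bar k\quad\Longrightarrow\quad w^*(s_1)-w^*(s_2)\leqslant\int_{s_1}^{s_2}T\bar k\,ds\qquad(0<s_1<s_2).
\end{equation}
By \eqref{bubble}, $Tf_\lambda=-W_\lambda'$.

\begin{proposition}\label{slide}
Let $u$ solve \eqref{red} with $A<\infty$. Then $u$ is bounded above. Suppose in addition that $\sigma>0$, or that $\sigma=0$ and $A\leqslant A_1$. Then there is $\lambda>0$ such that $A_\lambda=A$ and $D=W_\lambda-w^*$ is non-increasing. If $D\equiv0$, then $u$ is spherical. For $\sigma=0$ one always has $D\equiv0$.
\end{proposition}

\begin{proof}
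\emph{Step 1: boundedness.} We use \eqref{key} with $\bar k=f^*$.

Let $\sigma=0$. By \eqref{Tdef} and dominated convergence, $s\,Tf^*(s)\to0$ as $s\to0$. Hence $w^*(s)\leqslant\frac1{2n}\log\frac1s+C$ and $f^*(s)\leqslant Cs^{-1/2}$ for $s\leqslant1$. Since $n\geqslant3$, the potential $I_a^ef^*=\gamma_a|x|^{-2}*f^*$ is bounded. So $Tf^*\leqslant Cs$, and $w^*$ is bounded above.

Let $\sigma>0$. Then $Tf^*\leqslant Cs^{2\sigma-1}$. If $u$ were unbounded above, $1-\sigma w^*$ would tend to $0$ as $s\to0$, and so $1-\sigma w^*\leqslant Cs^{2\sigma}$. This gives $f^*\geqslant cs^{-2(n+\sigma)}$, contrary to $A<\infty$.

\emph{Step 2: the starting point.} Put
\[
N(s)=\int_{\B_s}f^*,\qquad N_\lambda(s)=\int_{\B_s}f_\lambda=\lambda^\sigma N_1(\lambda s),\qquad\mathcal S=\{\lambda>0:N\leqslant N_\lambda\text{ on }(0,\infty)\}.
\]
Thus $\lambda\in\mathcal S$ means $f\prec f_\lambda$. We claim that $\mathcal S$ contains all large $\lambda$.

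For $s\leqslant1/\lambda$ we have $f_\lambda(s)\geqslant c\lambda^{n+\sigma}\geqslant\sup f$, so $N(s)\leqslant N_\lambda(s)$. For $s\geqslant1/\lambda$ we have $N_\lambda(s)\geqslant\lambda^\sigma N_1(1)$. If $\sigma>0$, this exceeds $A$ and the claim follows.

If $\sigma=0$, fix $s_0>0$ with $N(s_0)\leqslant N_1(1)$. Only $s\geqslant s_0$ remains to be checked. From \eqref{Tdef}, $J(0)A_1=\lim_{\lambda\to\infty}s\,Tf_\lambda(s)=2$, so $Tf^*\leqslant J(0)A/s\leqslant2/s$. By \eqref{key}, $f^*(s)\geqslant cs^{-2n}$ for $s\geqslant s_0$. For such $s$ and large $\lambda$,
\[
N(s)\leqslant A_1-cs^{-n}\leqslant A_1-C(\lambda s)^{-n}\leqslant N_\lambda(s).
\]

\emph{Step 3: the smallest parameter.} The set $\mathcal S$ is closed in $(0,\infty)$, and it is bounded away from zero because $N_\lambda(1)\to0$ as $\lambda\to0$. Let $\lambda=\min\mathcal S$. Then $A_\lambda\geqslant A$, and \eqref{key} with $\bar k=f_\lambda$ says that $D$ is non-increasing. If $D\equiv0$, then $A_\lambda=A$, and the equality case of Lemma \ref{talenti} shows that $u$ is spherical.

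Suppose $D\not\equiv0$. The derivative of $N_\lambda-N$ has the sign of $D$. Since $N_\lambda-N\geqslant0$, we must have $D(0+)>0$. Moreover $N_\lambda>N$ on $(0,\infty)$. Indeed, at a positive zero of $N_\lambda-N$ the function $D$ would already be negative, and $N_\lambda-N$ would be negative beyond that zero. As $N_\lambda/N\to f_\lambda(0)/f^*(0+)>1$ at the origin, we conclude that
\begin{equation}\label{strict}
\inf_{0<s\leqslant s_1}\frac{N_\lambda(s)}{N(s)}>1\qquad\text{for every }s_1<\infty.
\end{equation}
Note that $f_{\lambda'}/f_\lambda\to1$ uniformly on $\R^n$ as $\lambda'\to\lambda$. If $A_\lambda>A$, then \eqref{strict} also holds with $s_1=\infty$, so $\mathcal S$ contains some $\lambda'<\lambda$. This is impossible, and therefore $A_\lambda=A$.

Finally let $\sigma=0$, still with $D\not\equiv0$. Since $A_\lambda=A$, there is $s_1$ with $D(s_1)<0$. Then $f_\lambda\leqslant e^{nD(s_1)}f^*$ on $[s_1,\infty)$, and so $f_{\lambda'}\leqslant f^*$ there for $\lambda'$ close to $\lambda$. The functions $f_{\lambda'}$ and $f^*$ have the same integral, whence $N_{\lambda'}\geqslant N$ on $[s_1,\infty)$. By \eqref{strict} the same holds on $(0,s_1]$. This again contradicts the minimality of $\lambda$.
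\end{proof}

We can now prove the volume inequality for every real order $n+2\sigma\in[n,n+2)$.

\begin{theorem}\label{general}
Let $\theta>0$ and $0\leqslant\sigma<1$. Every solution of \eqref{red} with $A<\infty$ satisfies $V\geqslant\theta\Sn$. Equality holds if and only if $u$ is spherical.
\end{theorem}

\begin{proof}
If $\sigma=0$, then $A/A_1=V/(\theta\Sn)$, and the assertion is contained in Proposition \ref{slide}.

Let $\sigma>0$, and suppose that $u$ is not spherical. Take $\lambda$ and $D\not\equiv0$ from the proposition. Since $A_\lambda=A$, the continuous function $D$ vanishes at some $s_0>0$. Put $y_0=f^*(s_0)=f_\lambda(s_0)$. Then $y_0\leqslant f^*\leqslant f_\lambda$ on $(0,s_0)$, and $f_\lambda\leqslant f^*\leqslant y_0$ on $(s_0,\infty)$. Let $p=n/(n+\sigma)<1$. The function $\Psi(y)=y^p-py_0^{p-1}y$ increases strictly on $(0,y_0]$ and decreases strictly on $[y_0,\infty)$. Hence $\Psi(f^*)\geqslant\Psi(f_\lambda)$, with strict inequality where $D\neq0$. The linear terms have equal integrals, so $\int(f^*)^p>\int f_\lambda^p$. This is the inequality $V/\theta>\Sn$.
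\end{proof}

\section{Integral Estimates and Proofs of the Main Theorems}

\subsection{The Logarithmic Kernel}

Assume $\theta>0$ in this subsection. Define
\[
L(x,y)=\int_0^\infty\big(q_t(x,y)-\mathbf 1_{\{t>1\}}q_t(o,o)\big)\frac{dt}t,\qquad\Lambda(R)=\int_1^{R^2}q_t(o,o)\frac{dt}t.
\]
By \eqref{li}, $0\leqslant R\Lambda'(R)\leqslant2/\theta$ and $\Lambda(R)/\log R\to2/\theta$. Put
\[
R_{xy}=\jp x+\jp y,\qquad\ell(x,y)=\log\frac{R_{xy}}{d(x,y)}\geqslant0.
\]
Since $R_{xy}\leqslant2\jp x+d$, we have
\begin{equation}\label{near}
\ell\leqslant\log5\ \text{ if }d\geqslant\tfrac12\jp x,\qquad\quad R_{xy}\leqslant3\jp x\ \text{ and }\ \jp y\geqslant\tfrac12\jp x\ \text{ if }d<\tfrac12\jp x.
\end{equation}

\begin{lemma}\label{kernel}
For each $0<\theta'<\theta_\infty$ there is $C$ such that, for all $x\neq y$,
\[
-C\leqslant L(x,y)+\Lambda(R_{xy})\leqslant\frac2{\theta'}\,\ell(x,y)+C.
\]
\end{lemma}

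\begin{proof}
We first find $\delta\in(0,1)$ such that
\begin{equation}\label{local}
q_t(x,y)\leqslant1/\theta'\qquad\text{whenever }\sqrt t\leqslant\delta\jp x.
\end{equation}
Choose $\theta''\in(\theta',\theta_\infty)$ and $\delta_0>0$ with $|B(x,s)|\geqslant\theta''\omega_ns^n$ for all $x$ and all $s\leqslant\delta_0\jp x$. Let $t'=\delta\jp x^2$, $t\leqslant\delta t'$ and $\tau=t'-t$. By \eqref{harnack}, $q_{t'}(z,y)\geqslant q_t(x,y)e^{-d(x,z)^2/(4\tau)}$. Integration in $z$ gives
\[
(4\pi t')^{n/2}\geqslant q_t(x,y)\int_0^\infty|B(x,s)|\,\frac s{2\tau}\,e^{-s^2/(4\tau)}ds\geqslant q_t(x,y)\,(\theta''-o(1))(4\pi\tau)^{n/2},
\]
where $o(1)\to0$ uniformly as $\delta\to0$. Since $\tau\geqslant(1-\delta)t'$, this proves \eqref{local}.

Write $R=R_{xy}$. The gradient bound in \eqref{gauss} gives $|q_t(x,y)-q_t(o,o)|\leqslant CRt^{-1/2}$. Therefore
\[
L(x,y)+\Lambda(R)=\int_0^{R^2}q_t(x,y)\frac{dt}t+O(1),
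\]
and the lower bound follows. Since $q_t\leqslant Ce^{-d^2/(5t)}$, the ranges $\sqrt t\leqslant d$ and $\delta R/3\leqslant\sqrt t\leqslant R$ contribute $O(1)$. If $d<\sqrt t<\delta R/3$, then $R\leqslant3\jp x$, so \eqref{local} applies. This range contributes at most $\frac2{\theta'}\ell(x,y)$.
\end{proof}

\begin{lemma}\label{pot}
For $0\leqslant k\in L^1\cap L^\infty$, let $\mathcal Lk(x)=\int_M(L(x,y)-L(o,y))\,k(y)\,dy$. Then $\mathcal Lk$ is continuous, and
\[
-\Delta\mathcal Lk=(n-1)!\,\Sn\,I_{\frac n2-1}k,\qquad\lim_{x\to\infty}\frac{\mathcal Lk(x)}{\log r(x)}=-\frac2\theta\int_Mk.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{kernel},
\[
L(x,y)-L(o,y)=-\big[\Lambda(R_{xy})-\Lambda(R_{oy})\big]+O\big(1+\ell(x,y)+\ell(o,y)\big).
\]
The bracket lies between $0$ and $\frac2\theta\log\jp x$. For fixed $y$, its quotient by $\log r(x)$ tends to $2/\theta$. By \eqref{near} and Bishop's inequality,
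\[
\int_M\ell(x,y)k(y)\,dy\leqslant C+\log(3\jp x)\int_{B(x,\jp x/2)}k=o(\log r).
\]
Dominated convergence gives the limit. The kernel is continuous off the diagonal and has at most a logarithmic singularity, so $\mathcal Lk$ is continuous.

For $\psi\in C_c^\infty(M)$ we have $\int\Delta\psi=0$. Integration by parts in $t$ then gives
\[
-\int_ML(x,y)\Delta\psi(x)\,dx=-(4\pi)^{\frac n2}\int_0^\infty t^{\frac n2-1}\partial_tP_t\psi(y)\,dt=(4\pi)^{\frac n2}\Gamma(\tfrac n2)\,I_{\frac n2-1}\psi(y).
\]
The constant equals $(n-1)!\,\Sn$, and Fubini's theorem completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}

Let $u$ be as in Theorem \ref{T2}. By Proposition \ref{reduce}, it solves \eqref{red} with $\sigma=0$. If $\theta=0$ or $V=\infty$, then $A=\infty$, and Lemma \ref{growth}(ii) gives $\liminf u/\log r=-\infty$. In this case $V>\theta\Sn$ trivially.

Let $\theta>0$ and $V<\infty$. Theorem \ref{general} gives the volume inequality and its equality case. By Proposition \ref{slide}, $u$ is bounded above. Lemma \ref{pot} then shows that $u-\Sn^{-1}\mathcal L(e^{nu})$ is harmonic and at most $C+C\log\jp x$. A harmonic function with a sublinear upper bound is constant, by the Cheng--Yau gradient estimate \cite{CY75}. The limit of $u/\log r$ now follows from Lemma \ref{pot}. This proves Theorem \ref{T2}.

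For Theorem \ref{T1} we may assume $\liminf u/\log r>-\infty$. Then $u\geqslant-o(r^2)$. By Theorem \ref{T2}, $\theta>0$, $V<\infty$, and $u/\log r\to-2V/(\theta\Sn)\leqslant-2$, with equality exactly when $u$ is spherical. \qed

\subsection{Proofs of Theorem \ref{T3} and Corollary \ref{C}}

We minimize a free energy, as in the mean field theory of point vortices \cite{CLMP92}. The condition $\beta>\theta$ prevents mass from escaping to infinity. Either of the conditions below prevents it from concentrating.

\begin{proposition}\label{exist}
Let $\beta>\theta>0$, and assume one of the following:
\begin{enumerate}
\item[(a)] $\beta<\theta_\infty$;
\item[(b)] a compact group $G$ acts by isometries, and $\sup_{x,y}\int_G\ell(x,\gamma y)\,d\gamma<\infty$ for its Haar probability measure.
\end{enumerate}
Then \eqref{red} with $\sigma=0$ has a solution with $V=\beta\Sn$ and $u/\log r\to-2\beta/\theta$. If $n$ is even, this solution is smooth and satisfies \eqref{even}.
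\end{proposition}

\begin{proof}
\emph{Step 1: coercivity.} Choose $\delta>0$ with $n+\delta<n\beta/\theta$. Then
\begin{equation}\label{conf}
\tfrac{n\beta}2\Lambda(R)\geqslant(n+\delta)\log R-C\qquad(R\geqslant1).
\end{equation}
Let $\nu=c_0\jp x^{-n-\delta}$, normalized to have integral one. Let $\mathcal P$ be the set of probability densities $\rho$ with
\[
H(\rho)=\int_M\rho\log(\rho/\nu)<\infty.
\]
In case (b), we admit only $G$-invariant densities. By \eqref{near} and Bishop's inequality,
\begin{equation}\label{expl}
\sup_x\int_Me^{b\ell(x,y)}\nu(y)\,dy<\infty\qquad(0<b<n).
\end{equation}
Jensen's inequality gives $\int\psi\rho\leqslant H(\rho)+\log\int e^\psi\nu$ for $\psi\geqslant0$. Consequently
\begin{equation}\label{ent}
\int_M\rho\log\jp x\leqslant C(1+H(\rho)),\qquad\sup_x\int_M\ell(x,y)\rho(y)\,dy\leqslant\frac{H(\rho)+C_b}b.
\end{equation}
By Lemma \ref{kernel}, the functional
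\[
\mathcal F(\rho)=\int_M\rho\log\rho-\frac{n\beta}2\iint L(x,y)\rho(x)\rho(y)
\]
is therefore finite on $\mathcal P$. We can write $\mathcal F(\rho)=H(\rho)+\log c_0+\iint S\rho\rho$, where
\begin{equation}\label{Sbound}
S(x,y)=-\frac{n\beta}2L(x,y)-\frac{n+\delta}2\log(\jp x\jp y)\geqslant-\frac{n\beta}{\theta'}\,\ell(x,y)-C
\end{equation}
by Lemma \ref{kernel} and \eqref{conf}. In case (a), choose $\theta'\in(\beta,\theta_\infty)$ and $b\in(n\beta/\theta',n)$, and apply \eqref{ent}. In case (b), averaging over $G$ gives $\iint\ell\rho\rho\leqslant C$. In both cases $\mathcal F\geqslant cH-C$ on $\mathcal P$.

\emph{Step 2: a minimizer.} Along a minimizing sequence, $H(\rho_j)$ is bounded. By the Dunford--Pettis theorem a subsequence converges weakly in $L^1$ to some $\rho\in\mathcal P$, and $H(\rho)\leqslant\liminf H(\rho_j)$. The products $\rho_j\otimes\rho_j$ converge weakly to $\rho\otimes\rho$ in $L^1(M\times M)$.

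Young's inequality gives
\[
\ell(x,y)\rho_j(y)\leqslant\rho_j(y)\log^+\frac{\rho_j(y)}{\nu(y)}+e^{\ell(x,y)}\nu(y).
\]
Multiply by $\rho_j(x)$ and integrate over $\{\ell>\tau\}$. By \eqref{ent} and the symmetry of $\ell$, we have $\int_{\{\ell(\cdot,y)>\tau\}}\rho_j\leqslant C/\tau$ for all $y$. Together with \eqref{expl} for $b=2$, this yields
\[
\iint_{\{\ell>\tau\}}\ell\,\rho_j\rho_j\leqslant\frac C\tau+Ce^{-\tau}
\]
uniformly in $j$. By \eqref{Sbound}, the kernel $\min\{S,\tau\}\mathbf 1_{\{\ell\leqslant\tau\}}$ is bounded, and for $\tau\geqslant1$ its integral against $\rho_j\otimes\rho_j$ is at most $\iint S\rho_j\rho_j+C/\tau$. Let $j\to\infty$ and then $\tau\to\infty$. We obtain $\iint S\rho\rho\leqslant\liminf\iint S\rho_j\rho_j$, so $\rho$ is a minimizer.

\emph{Step 3: the equation.} Let $\tilde\rho$ be the probability density proportional to $\exp\big(n\beta\int L(\cdot,y)\rho(y)\,dy\big)$. By Lemma \ref{kernel}, \eqref{ent} and \eqref{conf},
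\[
0<\tilde\rho\leqslant Ce^{-n\beta\Lambda(\jp x)}\leqslant C\nu.
\]
The kernel $L$ is invariant under isometries, so $\tilde\rho\in\mathcal P$ in both cases. Convexity of $y\log y$ gives
\[
0\leqslant\mathcal F\big((1-\varepsilon)\rho+\varepsilon\tilde\rho\big)-\mathcal F(\rho)\leqslant-\varepsilon\int_M\rho\log(\rho/\tilde\rho)+O(\varepsilon^2).
\]
Hence $\rho=\tilde\rho$, and $\rho$ is bounded. Define $u$ by $e^{nu}=\beta\Sn\rho$. Then $V=\beta\Sn$ and $u=\beta\mathcal L\rho+\mathrm{const}$. Lemma \ref{pot} gives \eqref{red} and the limit of $u/\log r$. The right-hand side of \eqref{red} is bounded, so $u\in C^1$. If $n=2m$, applying $(-\Delta)^{m-1}$ gives \eqref{even} in distributions, and $u$ is smooth by elliptic regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Existence is case (a) of Proposition \ref{exist}. If $|\mathrm{Rm}|=O(r^{-2})$, the injectivity radius at $x$ is at least $c\jp x$ by \cite{CGT82}, and G\"unther's volume comparison gives $\theta_\infty=1$.

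Now suppose $\theta_\infty=\theta$. We must find a tangent cone at infinity that contains a line, and we may assume $\theta<1$. There are points $x_j$ such that the volume ratio of $B(x_j,\jp{x_j}/j)$ tends to $\theta$. Since $\theta<1$, they leave every compact set. Rescale $M$ by $\jp{x_j}^{-1}$. A subsequence converges to a tangent cone at infinity, and $x_j$ converges to a point $y$ at distance one from the vertex. At each fixed radius, the volume ratio of the rescaled balls about $x_j$ tends to $\theta$. By the almost rigidity of volume cones \cite{ChC96}, the limit is also a metric cone with vertex $y$. A metric cone with two distinct vertices contains a line.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Here $\theta=1/|\Gamma|<1$ and $\theta_\infty=1$. The general assertions follow from Theorems \ref{T1}--\ref{T3}.

Calabi's metric \cite{Cal79}, which for $m=2$ is the Eguchi--Hanson metric, has $\Gamma=\mathbb Z_m$. Up to scaling it is
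\[
g=\frac{ds^2}{1-s^{-2m}}+s^2(1-s^{-2m})\,\vartheta^2+s^2\pi^*g_{FS},\qquad s\geqslant1,
\]
where $\pi$ is the projection to $\mathbb{CP}^{m-1}$ and $\vartheta$ is the connection form. The group $G=U(m)$ acts by isometries, $\pi$ is equivariant, and $s$ is comparable to $\jp x$. A curve starting at $x$ either has length at least $\jp x/2$, or stays where $s\geqslant c\jp x$. Hence $d(x,y)\geqslant c\jp x\,d_{FS}(\pi x,\pi y)$, and
\[
\ell(x,\gamma y)\leqslant\log\Big(1+\frac C{d_{FS}(\pi x,\gamma\pi y)}\Big).
\]
As $G$ is transitive on $\mathbb{CP}^{m-1}$, the average of the right-hand side over $G$ is a finite constant. Case (b) of Proposition \ref{exist} gives a solution for every $\beta>1/m$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

(i) Here $\sigma=\frac12$, $w=2(1-v)$ and $E(s)=2(s-1)$. Proposition \ref{reduce} applies, and Lemma \ref{growth}(ii) reads
\begin{equation}\label{slope}
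\limsup_{x\to\infty}\frac vr\geqslant\frac A{\sqrt2\,A_1}.
\end{equation}
Thus $A<\infty$, which forces $\theta>0$. Theorem \ref{general} gives the conclusion.

(ii) Let $\phi=e^{\frac{n-2}2u}$ and $k=-\Delta\phi\geqslant0$. The equation shows that $\phi$ is not constant. Positive harmonic functions on $M$ are constant \cite{CY75}, so $k\not\equiv0$. By the Riesz decomposition $\phi\geqslant I_1k$, and Lemma \ref{growth}(i) gives
\begin{equation}\label{phi}
\liminf_{x\to\infty}r^{n-2}\phi\geqslant\kappa,\qquad\kappa=\gamma_1\theta^{-1}\int_Mk\in(0,\infty].
\end{equation}
If $n$ is even, then $u\geqslant-2\log r-C$ near infinity, and Theorem \ref{T1} applies.

Let $n$ be odd, so that $\phi=v^{2-n}$. By \eqref{phi}, $\limsup v/r\leqslant\alpha:=\kappa^{-1/(n-2)}<\infty$. As in (i), $\theta>0$ and $A<\infty$. Take $\lambda$ and $D$ from Proposition \ref{slide}. Since $A=\sqrt\lambda\,A_1$, inequality \eqref{slope} gives $\alpha\geqslant\sqrt{\lambda/2}$. In particular $\kappa<\infty$.

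The function $\phi$ is bounded, and its positive superlevel sets have finite measure. Apply Lemma \ref{talenti} to $\phi$ with the constant $K=\int k\,d\mu$, and let $s_2\to\infty$. Since $\gamma_1^{-1}=(n-2)|\partial\B_1|$, we get $\phi^*(s)\leqslant\kappa s^{2-n}$. This means $1-\frac12w^*(s)\geqslant\alpha s$, and so
\[
\frac12D(s)\geqslant\sqrt{\frac\lambda2}\,s-\sqrt{\frac{1+\lambda^2s^2}{2\lambda}}\longrightarrow0\qquad\text{as }s\to\infty.
\]
As $D$ is non-increasing, $D\geqslant0$ everywhere, that is, $f_\lambda\geqslant f^*$. These two functions have the same integral. Hence $D\equiv0$, and $u$ is spherical by Proposition \ref{slide}. \qed

\end{document}
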